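\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Minkowski equality for plurisubharmonic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u,v$ be plurisubharmonic functions of $n\geq 2$ variables whose Monge--Amp\`ere measures are well defined, and let $K$ be a compact pluripolar set, for instance a point. The residual masses of $u$, $v$ and $u+v$ on $K$ satisfy a Minkowski inequality. We prove that equality holds exactly when the Green functions of $u$ and $v$ are proportional. This extends the theorem of Teissier, Rees--Sharp and Katz to transcendental singularities, including those that valuations do not detect. We also make the set of Green functions into a complete geodesic metric space, and show that the Minkowski deficit controls the square of the distance, with a constant independent of the dimension.
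\end{abstract}

\section{Introduction}

Let $I,J$ be ideals of finite colength in the local ring of $\mathbb C^n$ at the origin, with $n\geq2$. By work of Teissier \cite{Te77,Te78}, Rees--Sharp \cite{RS78} and Katz \cite{Ka88}, their multiplicities satisfy $e(IJ)^{1/n}\leq e(I)^{1/n}+e(J)^{1/n}$, with equality exactly when suitable powers of $I$ and $J$ have the same integral closure. The case of equality was later settled for bounded filtrations by Cutkosky \cite{Cu21}, for arbitrary filtrations by Blum--Liu--Qi \cite{BLQ24}, and for coconvex sets by Schneider \cite{Sch18}.

In pluripotential theory, ideals are replaced by plurisubharmonic (psh) functions, and multiplicities by residual Monge--Amp\`ere masses. The Minkowski inequality persists, by results of Cegrell \cite{Ce04} and \AA hag--Cegrell--Czy\.z--Pham \cite{ACCP09}, and so does the Alexandrov--Fenchel inequality behind it (see Kim--Rashkovskii \cite{KR21}). To our knowledge, the case of equality has remained open. It does not reduce to the filtrations defined by generic Lelong numbers. Indeed, Li and Xia \cite{LX26} recently constructed an isolated singularity with positive residual mass and zero Lelong number, hence with zero generic Lelong number along every divisor over the origin. Here we determine the case of equality on the whole domain of definition of the Monge--Amp\`ere operator.

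We fix a bounded hyperconvex domain $\Omega\subset\mathbb C^n$, $n\geq 2$, and a compact pluripolar set $K\subset\Omega$. The classes $\Fc\subset\Ec$ of Cegrell are recalled in Section \ref{sec: prelim}. For now it is enough to know that $\Ec$ contains all negative psh functions that are locally bounded off a compact subset of $\Omega$. For $u,u_1,\dots,u_n\in\Ec$ we put
\[
e(u_1,\dots,u_n):=\int_K dd^cu_1\wedge\dots\wedge dd^cu_n,\qquad e(u):=e(u,\dots,u),
\]
with the normalization $(dd^c\log|z|)^n=\delta_0$. The role of the integral closure is played by the \emph{Green function} \cite{Ra06,ACCP09}
\[
u_K:=\big(\sup\{\varphi\in\PSH(\Omega):\ \varphi\leq0,\ \varphi\leq u\text{ near }K\}\big)^*.
\]
Our first main result is the following.

\begin{theorem}\label{thm: equality}
For $u,v\in\Ec$, the equality
\[
e(u+v)^{1/n}=e(u)^{1/n}+e(v)^{1/n}
\]
holds if and only if one of $u_K,v_K$ is a nonnegative multiple of the other. If $u_1,\dots,u_n\in\Ec$ satisfy $e(u_i)>0$, then $e(u_1,\dots,u_n)^n=e(u_1)\cdots e(u_n)$ if and only if the functions $(u_i)_K$ are all proportional.
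\end{theorem}

When $K=\{0\}$ and $u=\log|I|$, one has $u_K=u+O(1)$ near the origin \cite{Ra06}, so this contains the classical theorem.

To measure how far two singularities are from each other, let $\Gc$ be the set of all $g\in\Fc$ whose Monge--Amp\`ere measure is carried by $K$. As we will see, this is exactly the set of Green functions. Writing $P(a,b)$ for the largest psh minorant of $\min(a,b)$, we define
\begin{equation}\label{eq: d}
d(a,b):=2e(P(a,b))-e(a)-e(b),\qquad a,b\in\Gc.
\end{equation}

\begin{theorem}\label{thm: metric}
Formula \eqref{eq: d} defines a complete metric on $\Gc$, and any two points are joined by a geodesic. Moreover, $\int_\Omega|a-b|^n\,dV\leq C\,d(a,b)$, where $C$ depends only on $\Omega$.
\end{theorem}

With the energy in place of the residual mass, a formula of this shape appears in \cite{Da15,DDL18}. Related metrics were studied for singularity types on compact K\"ahler manifolds in \cite{DDL21}, and for filtrations by Qi \cite{Qi24}. In terms of $d$, Theorem \ref{thm: equality} has a quantitative form.

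\begin{theorem}\label{thm: stability}
Let $u,v\in\Ec$ with $e(u)=e(v)=1$. Then
\[
e(u,v,\dots,v)\leq1-\frac{n-1}{2n^2}\,d(u_K,v_K)^2,\qquad
e\Big(\frac{u+v}{2}\Big)\leq1-\frac{n-1}{16n}\,d(u_K,v_K)^2.
\]
When $K$ consists of two points, the exponent $2$ and the first constant are optimal, and the second constant is optimal up to a factor $2$.
\end{theorem}

Both estimates rest on two properties of residual masses: the comparison theorem going back to Demailly, and B\l ocki's formula for the Monge--Amp\`ere operator of a maximum \cite{Bl00}. From these we construct a measure on $[0,\infty)$, to be thought of as the distribution of $u/v$ along $K$, whose moments bound the mixed masses from below (Proposition \ref{prop: ratio}). The argument allows some entries of $e$ to be frozen, so it also gives the case of equality in the Alexandrov--Fenchel inequality.

\begin{coro}\label{cor: AF}
Let $w_3,\dots,w_n\in\Ec$ and $Q(\cdot,\cdot):=e(\cdot,\cdot,w_3,\dots,w_n)$. Suppose that $u,v\in\Ec$ satisfy $Q(u,u)=Q(v,v)=1$. Then $Q(u,v)=1$ if and only if $u$ and $v$ have a common majorant $m\in\Ec$ with $Q(m,m)=1$.
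\end{coro}

\paragraph{Organization.} Section \ref{sec: prelim} collects what we need about Cegrell's classes, residual masses and envelopes. Theorem \ref{thm: metric} is proved in Section \ref{sec: metric}. Section \ref{sec: minkowski} contains the proofs of Theorem \ref{thm: stability}, Theorem \ref{thm: equality} and Corollary \ref{cor: AF}.

\section{Preliminaries}\label{sec: prelim}

We write $\MA(u):=(dd^cu)^n$ and $u\vee v:=\max(u,v)$. The function $0$ is counted among the negative psh functions.

\subsection{Cegrell's classes}

The class $\Ec_0$ consists of the bounded psh functions on $\Omega$ that tend to $0$ at $\partial\Omega$ and have finite total Monge--Amp\`ere mass. The class $\Fc$ consists of the limits of decreasing sequences in $\Ec_0$ with uniformly bounded total masses. A negative psh function belongs to $\Ec$ if it agrees near each point with an element of $\Fc$. The \emph{energy} of a bounded $u\in\Fc$ is
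\[
E(u):=\int_\Omega(-u)\,\MA(u).
\]
The following facts are taken from \cite{Ce98,Ce04,Ce12} and, for (iv), \cite{NP09}.

\begin{theorem}\label{thm: cegrell}
(i) Each of $\Ec_0,\Fc,\Ec$ is a convex cone containing all negative psh majorants of its elements. A decreasing sequence in $\Fc$ with bounded total masses has its limit in $\Fc$.

\noindent(ii) On $\Ec$, the product $dd^cu_1\wedge\dots\wedge dd^cu_n$ is a positive Radon measure. It is symmetric and multilinear, and it is weakly continuous along sequences that decrease, or increase a.e., to elements of $\Ec$.

\noindent(iii) Every $u\in\Ec$ is the limit of a decreasing sequence of continuous $u_j\in\Ec_0$. If $u_j\in\Ec_0$ decrease to a bounded $u\in\Fc$, then $E(u_j)\to E(u)$.

\noindent(iv) For $u\in\Fc$ and $t>0$, put $u^t:=u\vee(-t)$. The measures $\MA(u^t)$ and $\MA(u)$ agree on $\{u>-t\}$ and have the same finite total mass.
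\end{theorem}

The measures $\MA(u^t)$ do not charge pluripolar sets. Hence (iv) shows that, for $u\in\Fc$, the restriction of $\MA(u)$ to $K$ is carried by $\{u=-\infty\}$.

The next identity is due to B\l ocki \cite{Bl00} for locally bounded functions. We include the short argument.

\begin{lemma}\label{lem: max}
Let $u,v,w_3,\dots,w_n\in\Ec$ and $m=u\vee v$. Then, expanding by multilinearity,
\[
dd^c(m-u)\wedge dd^c(m-v)\wedge dd^cw_3\wedge\dots\wedge dd^cw_n=0.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm: cegrell}(ii),(iii) we may assume that all functions are bounded and continuous. For $\varepsilon>0$ set $a=(u+\varepsilon)\vee v$ and $b=u\vee(v+\varepsilon)$. Then $a-u$ is constant on $\{v<u+\varepsilon\}$ and $b-v$ is constant on $\{u<v+\varepsilon\}$. These two open sets cover $\Omega$, so
\[
dd^c(a-u)\wedge dd^c(b-v)\wedge dd^cw_3\wedge\dots\wedge dd^cw_n=0.
\]
As $\varepsilon\to0$, both $a$ and $b$ decrease to $m$.
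\end{proof}

\subsection{Residual masses and Green functions}

We need three results from \cite{ACCP09}. The first follows from Lemmas 4.1 and 4.4 there, the second is Lemma 4.3, and the third is an inequality of Xing type (see \cite[Section 3]{ACCP09} and \cite{NP09}).

\begin{theorem}\label{thm: residual}
(i) If $u,v,w_2,\dots,w_n\in\Ec$ and $u\leq v$, then on every pluripolar Borel set
\[
dd^cv\wedge dd^cw_2\wedge\dots\wedge dd^cw_n\leq dd^cu\wedge dd^cw_2\wedge\dots\wedge dd^cw_n.
\]

\noindent(ii) If $u\in\Ec$, then $u_K\in\Fc$ and $\MA(u_K)=\mathbf 1_K\MA(u)$.

\noindent(iii) If $a\leq b$ belong to $\Fc$, and $w$ is psh with $-1\leq w\leq0$, then
\[
\frac1{n!}\int_\Omega(b-a)^n\,\MA(w)\leq\int_\Omega(-w)\big(\MA(a)-\MA(b)\big).
\]
\end{theorem}

We refer to (i) as \emph{monotonicity}: $e$ increases when any of its entries decreases. The map $u\mapsto u_K$ is order preserving and positively homogeneous, and $u\leq u_K$. By (ii) we have $u_K\in\Gc$ and $e(u_K)=e(u)$.

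\begin{coro}\label{cor: identity}
If $a\leq b$ belong to $\Gc$, then $\int_\Omega(b-a)^n\,dV\leq C(e(a)-e(b))$, with $C=C(\Omega)$. In particular, $e(a)=e(b)$ forces $a=b$, and $g_K=g$ for all $g\in\Gc$.
\end{coro}

\begin{proof}
By monotonicity, $\MA(a)-\MA(b)$ is a positive measure, of total mass $e(a)-e(b)$. Apply (iii) with $w=|z|^2/R^2-1$, where $\Omega\subset B(0,R)$. The last claim is the case $a=g$, $b=g_K$.
\end{proof}

\subsection{Envelopes and the energy}

For an upper semicontinuous function $f$ with a psh minorant, $P(f)$ denotes the largest such minorant. We use two standard facts of Bedford--Taylor theory (see \cite{GZ17}). If $f$ is bounded and continuous, then $\MA(P(f))$ is carried by $\{P(f)=f\}$. If $\varphi\leq h$ are bounded psh functions on an open set, then
\begin{equation}\label{eq: contact}
\mathbf 1_{\{\varphi=h\}}\MA(\varphi)\leq\MA(h).
\end{equation}

\begin{lemma}\label{lem: rooftop}
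If $u,v\in\Fc$, then $P(u,v)\in\Fc$ and $\MA(P(u,v))\leq\MA(u)+\MA(v)$. In particular, $P(a,b)\in\Gc$ for $a,b\in\Gc$.
\end{lemma}

\begin{proof}
Since $u+v\leq P(u,v)\leq0$, we have $P(u,v)\in\Fc$. For continuous $u,v\in\Ec_0$, the inequality follows from the two facts above. In general take continuous $u_j,v_j\in\Ec_0$ decreasing to $u,v$. Then $P(u_j,v_j)$ decreases to $P(u,v)$, and we pass to the weak limit.
\end{proof}

Integration by parts in $\Ec_0$ shows that $E$ is convex along affine segments, and that
\begin{equation}\label{eq: derivative}
\frac{d}{dt}E((1-t)a+tb)=(n+1)\int_\Omega(a-b)\,\MA((1-t)a+tb),\qquad a,b\in\Ec_0.
\end{equation}
Consequently,
\begin{equation}\label{eq: convex}
E(a)-E(b)\leq(n+1)\int_\Omega(b-a)\,\MA(a).
\end{equation}
The next inequality is the local version of a result of Darvas--Di Nezza--Lu \cite[Proposition 3.4]{DDL18}, and we follow their argument.

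\begin{lemma}\label{lem: energy}
If $u,v\in\Fc$ are bounded, then $E(P(u,v))+E(u\vee v)\leq E(u)+E(v)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm: cegrell}(iii) we may assume that $u,v$ are continuous elements of $\Ec_0$. For $t\in[0,1]$ set
\[
f_t:=\min(u,v)+t(v-u)_+,\qquad\varphi_t:=P(f_t),\qquad h_t:=(1-t)u+t(u\vee v).
\]
Then $\varphi_t\in\Ec_0$, $\varphi_0=P(u,v)$ and $\varphi_1=v$. The measure $\MA(\varphi_t)$ is carried by $\{\varphi_t=f_t\}$, and on this set $\varphi_{t+s}-\varphi_t\leq s(v-u)_+$. On the open set $\{u<v\}$ we have $f_t=h_t$, so $\MA(\varphi_t)\leq\MA(h_t)$ there by \eqref{eq: contact}. For $0\leq t<t+s\leq1$, inequality \eqref{eq: convex} therefore gives
\[
E(\varphi_t)-E(\varphi_{t+s})\leq(n+1)\,s\int_\Omega(v-u)_+\,\MA(h_t).
\]
The last integral is a polynomial in $t$. Summing over finer and finer partitions of $[0,1]$ and using \eqref{eq: derivative}, we obtain
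\[
E(P(u,v))-E(v)\leq(n+1)\int_0^1\!\!\int_\Omega(v-u)_+\,\MA(h_t)\,dt=E(u)-E(u\vee v).\qedhere
\]
\end{proof}

\section{The metric space $(\Gc,d)$}\label{sec: metric}

By Lemma \ref{lem: rooftop} and monotonicity, $d$ is finite, symmetric and nonnegative. For $a\leq b$ we have $d(a,b)=e(a)-e(b)$, and in general
\begin{equation}\label{eq: pythagoras}
d(a,b)=d(a,P(a,b))+d(P(a,b),b).
\end{equation}

\subsection{The triangle inequality}

We first transfer Lemma \ref{lem: energy} from energies to residual masses, by truncating at level $-t$ and letting $t\to\infty$.

\begin{prop}\label{prop: diamond}
For $a,b\in\Gc$ we have $e(P(a,b))+e(a\vee b)\leq e(a)+e(b)$.
\end{prop}

\begin{proof}
Put $m=a\vee b$ and $q_t=P(a^t,b^t)$. As $a^t\vee b^t=m^t$, Lemma \ref{lem: energy} gives
\begin{equation}\label{eq: truncated}
E(q_t)+E(m^t)\leq E(a^t)+E(b^t).
\end{equation}
We evaluate the four terms with Theorem \ref{thm: cegrell}(iv). The measure $\MA(a)$ is carried by $\{a=-\infty\}$. Hence $\MA(a^t)$ is carried by $\{a\leq-t\}$ and has mass $e(a)$, so $E(a^t)=t\,e(a)$. In the same way $E(b^t)=t\,e(b)$.

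By Lemma \ref{lem: rooftop}, $\MA(q_t)$ is carried by $\{\min(a,b)\leq-t\}$, where $q_t=-t$. Thus $E(q_t)=t\int_\Omega\MA(q_t)$. Finally,
\[
E(m^t)\geq t\int_{\{m\leq-t\}}\MA(m^t)=t\int_{\{m\leq-t\}}\MA(m)\geq t\,e(m).
\]
Dividing \eqref{eq: truncated} by $t$, we get $\int_\Omega\MA(q_t)+e(m)\leq e(a)+e(b)$. As $t\to\infty$, $q_t$ decreases to $P(a,b)$, so $\liminf\int_\Omega\MA(q_t)\geq e(P(a,b))$.
\end{proof}

\begin{coro}\label{cor: contraction}
If $a,b,c\in\Gc$ and $a,b\leq c$, then $e(P(a,b))+e(c)\leq e(a)+e(b)$.
\end{coro}

\begin{proof}
Since $a\vee b\leq c$, monotonicity gives $e(c)\leq e(a\vee b)$.
\end{proof}

\begin{prop}
The function $d$ is a metric on $\Gc$, and $\int_\Omega|a-b|^n\,dV\leq C\,d(a,b)$.
\end{prop}

\begin{proof}
With $q=P(a,b)$ we have $|a-b|^n\leq(a-q)^n+(b-q)^n$ almost everywhere. The estimate now follows from Corollary \ref{cor: identity} and \eqref{eq: pythagoras}, and it shows that $d$ separates points.

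Let $a,b,c\in\Gc$. Both $P(a,c)$ and $P(b,c)$ lie below $c$, and $P(P(a,c),P(b,c))\leq P(a,b)$. Corollary \ref{cor: contraction} and monotonicity give
\[
e(P(a,b))+e(c)\leq e(P(a,c))+e(P(b,c)).
\]
By \eqref{eq: d}, this is the inequality $d(a,b)\leq d(a,c)+d(c,b)$.
\end{proof}

\subsection{Completeness and geodesics}

The next two propositions finish the proof of Theorem \ref{thm: metric}. The first follows the scheme of iterated envelopes used for finite energy classes in \cite{Da15,DDL18}.

\begin{prop}
Every Cauchy sequence in $(\Gc,d)$ converges.
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that $d(g_j,g_{j+1})\leq2^{-j}$. For $k\geq j$ let $q_{j,k}\in\Gc$ be the largest psh minorant of $\min(g_j,\dots,g_k)$. Apply Corollary \ref{cor: contraction} to $q_{j,k}$ and $P(g_k,g_{k+1})$, which both lie below $g_k$. This gives
\[
e(q_{j,k+1})-e(q_{j,k})\leq e(P(g_k,g_{k+1}))-e(g_k)\leq2^{-k}.
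\]
Thus $e(q_{j,k})\leq e(g_j)+2^{1-j}$, and $q_{j,k}$ decreases to some $q_j\in\Fc$ as $k\to\infty$. The measures $\MA(q_{j,k})$ converge weakly and are carried by the compact set $K$. Hence $q_j\in\Gc$ and $e(q_{j,k})\to e(q_j)$. As $q_j\leq g_j$, we get $d(g_j,q_j)\leq2^{1-j}$.

The sequence $q_j$ increases a.e. to some $g\in\Fc$. For the same reason as before, $g\in\Gc$ and $e(q_j)\to e(g)$. Therefore $d(q_j,g)\to0$, and so $d(g_j,g)\to0$.
\end{proof}

\begin{prop}
Any $a,b\in\Gc$ are joined by a continuous path of length $d(a,b)$.
\end{prop}

\begin{proof}
By \eqref{eq: pythagoras} it is enough to treat the case $a\leq b$. Set $\gamma_s:=((1-s)a+sb)_K$ for $s\in[0,1]$. This is a nondecreasing path in $\Gc$, and it runs from $a$ to $b$ by Corollary \ref{cor: identity}. For $s\leq s'$ we have $d(\gamma_s,\gamma_{s'})=e(\gamma_s)-e(\gamma_{s'})$, and $e(\gamma_s)=e((1-s)a+sb)$ is a polynomial in $s$. So the path is continuous, of length $e(a)-e(b)=d(a,b)$.
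\end{proof}

\section{Equality and stability in the Minkowski inequality}\label{sec: minkowski}

Fix an integer $2\leq p\leq n$ and functions $w_{p+1},\dots,w_n\in\Ec$. We write
\[
\la u_1\cdots u_p\ra:=e(u_1,\dots,u_p,w_{p+1},\dots,w_n),
\]
and extend this linearly to homogeneous polynomials of degree $p$ in elements of $\Ec$. Products and powers inside the brackets are formal. In this notation, Lemma \ref{lem: max} says that
\begin{equation}\label{eq: max}
\la(u\vee v-u)(u\vee v-v)R\ra=0
\end{equation}
for every homogeneous polynomial $R$ of degree $p-2$.

\subsection{The distribution of the ratio of two singularities}

\begin{prop}\label{prop: ratio}
Let $u,v\in\Ec$. There is a unique positive measure $\nu$ on $[0,\infty)$, of total mass $\la v^p\ra$, such that
\begin{equation}\label{eq: nu}
\la(u\vee\lambda v)\,v^{p-1}\ra=\int\min(x,\lambda)\,d\nu(x),\qquad\lambda>0.
\end{equation}
Its moments satisfy
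\begin{equation}\label{eq: moments}
\int x\,d\nu=\la u\,v^{p-1}\ra,\qquad\int x^k\,d\nu\leq\la u^kv^{p-k}\ra\quad(2\leq k\leq p).
\end{equation}
Moreover,
\begin{equation}\label{eq: maxmoment}
\int\min(x,1)^p\,d\nu\leq\la(u\vee v)^p\ra.
\end{equation}
\end{prop}

\begin{proof}
Put $m_\lambda:=u\vee\lambda v$ and $e_k:=\la u^kv^{p-k}\ra$. At each point of $\Omega$, $m_\lambda$ is convex and nonincreasing in $\lambda$. By monotonicity and linearity, $\lambda\mapsto\la m_\lambda S\ra$ is concave and nondecreasing for every monomial $S$ of degree $p-1$. This applies to
\[
b_k(\lambda):=\la m_\lambda\,u^kv^{p-1-k}\ra,\qquad0\leq k\leq p-1.
\]
Since $m_\lambda\geq u$ and $m_\lambda\geq\lambda v$, we also have
\begin{equation}\label{eq: bk}
0\leq b_k(\lambda)\leq\min(e_{k+1},\lambda e_k).
\end{equation}
In particular, the right derivative of $b_0$ is nonincreasing, is at most $e_0$, and tends to $0$ at infinity. It therefore equals $\nu((\lambda,\infty))$ for a unique measure $\nu$ on $[0,\infty)$ of mass $e_0$. As $b_0(0^+)=0$, this condition is equivalent to \eqref{eq: nu}.

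Let $0\leq k\leq p-2$. By Lemma \ref{lem: slope} below, for almost every $\lambda$,
\[
b_{k+1}'(\lambda)\geq\lambda b_k'(\lambda)+e_{k+1}-b_k(\lambda).
\]
The left side is integrable on $(0,\infty)$, and the right side is at least $e_{k+1}-b_k(\infty)\geq0$. Hence $b_k(\infty)=e_{k+1}$. For $k=0$ this is the first assertion of \eqref{eq: moments}. The inequality can now be written as
\[
b_{k+1}'(\lambda)\geq\lambda b_k'(\lambda)+\int_\lambda^\infty b_k'(s)\,ds.
\]
For $r\geq1$ set $M_k(r):=\int_0^\infty r\lambda^{r-1}b_k'(\lambda)\,d\lambda\in[0,\infty]$. Multiplying by $r\lambda^{r-1}$ and using Tonelli's theorem, we get
\[
M_{k+1}(r)\geq\int_0^\infty(r+1)\lambda^rb_k'(\lambda)\,d\lambda=M_k(r+1).
\]
For $2\leq k\leq p$ it follows, with \eqref{eq: bk}, that
\[
\int x^k\,d\nu=M_0(k)\leq M_1(k-1)\leq\dots\leq M_{k-1}(1)=b_{k-1}(\infty)\leq e_k.
\]

Finally, $(u\vee v)\vee\lambda v=m_{\min(\lambda,1)}$. By uniqueness, the measure attached to the pair $(u\vee v,v)$ is the image of $\nu$ under $x\mapsto\min(x,1)$. So \eqref{eq: maxmoment} is the case $k=p$ of \eqref{eq: moments} for this pair.
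\end{proof}

\begin{lemma}\label{lem: slope}
In the notation above, let $0\leq k\leq p-2$, and suppose that $b_k$ and $b_{k+1}$ are differentiable at $\mu>0$. Then
\[
b_{k+1}'(\mu)\geq\mu b_k'(\mu)+e_{k+1}-b_k(\mu).
\]
\end{lemma}

\begin{proof}
For $0<s\leq t$ we have
\[
(m_s+u)\vee(m_t+sv)=m_s+m_t.
\]
Indeed, the right side dominates both terms on the left. Where $u\geq tv$ we have $m_t=u$, so it equals the first term. Elsewhere $u<tv\leq sv$, so $m_s=sv$ and it equals the second.

Let $R=u^kv^{p-2-k}$. Applying \eqref{eq: max} to the functions $m_s+u$ and $m_t+sv$ gives $\la(m_t-u)(m_s-sv)R\ra=0$, that is,
\[
\la m_sm_tR\ra=b_{k+1}(s)+s\big(b_k(t)-e_{k+1}\big),\qquad s\leq t.
\]
Consider the concave function $\lambda\mapsto\la m_\lambda m_\mu R\ra$. Taking $(s,t)=(\lambda,\mu)$, its left derivative at $\mu$ is $b_{k+1}'(\mu)+b_k(\mu)-e_{k+1}$. Taking $(s,t)=(\mu,\lambda)$, its right derivative at $\mu$ is $\mu b_k'(\mu)$. By concavity, the first is at least the second.
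\end{proof}

The known inequalities of \cite{Ce04,ACCP09,KR21} follow at once. We record them together with a fact about the case of equality.

\begin{coro}\label{cor: holder}
For $u_1,\dots,u_p\in\Ec$ we have $\la u_1\cdots u_p\ra^p\leq\la u_1^p\ra\cdots\la u_p^p\ra$. If $\la u_1\cdots u_p\ra$ and all $\la u_i^p\ra$ equal $1$, then $\la u_ju_i^{p-1}\ra=1$ for all $i,j$.
\end{coro}

\begin{proof}
Let $R$ be a monomial of degree $p-2$. Apply \eqref{eq: moments} in degree $2$, with the factors of $R$ added to the frozen entries. The Cauchy--Schwarz inequality for $\nu$ gives
\begin{equation}\label{eq: AF}
\la uvR\ra^2\leq\la u^2R\ra\la v^2R\ra.
\end{equation}
By homogeneity, it suffices to show that $\la u_1\cdots u_p\ra\leq1$ when all $\la u_i^p\ra\leq1$. Let $M$ be the largest value of $\la\cdot\ra$ on monomials of degree $p$ in $u_1,\dots,u_p$, and suppose that $M>0$. If $u_iu_lR$ attains $M$, then so does $u_i^2R$, by \eqref{eq: AF}. Iterating, some $u_i^p$ attains $M$, so $M\leq1$.

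In the situation of the second claim, $u_1\cdots u_p$ attains $M=1$. We then replace the factors $u_l$ with $l\neq i,j$ by $u_i$, one at a time.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{thm: general}
Suppose that $\la u^p\ra=\la v^p\ra=1$, and put $\tau:=1-\la(u\vee v)^p\ra\in[0,1]$. Then
\begin{align}
\la u^kv^{p-k}\ra&\leq1-\frac{k(p-k)}{p^2}\,\tau^2,\qquad0\leq k\leq p,\label{eq: allk}\\
\la u\,v^{p-1}\ra&\leq1-\frac{2(p-1)}{p^2}\,\tau^2.\label{eq: sharp}
\end{align}
\end{theorem}

\begin{proof}
Let $m=u\vee v$. For \eqref{eq: allk} we may assume that $0<k<p$. The polynomial $(u^k-m^k)(v^{p-k}-m^{p-k})$ is divisible by $(m-u)(m-v)$, so \eqref{eq: max} gives
\[
\la u^kv^{p-k}\ra=\la u^km^{p-k}\ra+\la m^kv^{p-k}\ra-\la m^p\ra.
\]
With $\alpha=k/p$, Corollary \ref{cor: holder} bounds the right side by
\[
(1-\tau)^{1-\alpha}+(1-\tau)^\alpha-(1-\tau)=1-\big(1-(1-\tau)^\alpha\big)\big(1-(1-\tau)^{1-\alpha}\big).
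\]
By concavity, the two factors are at least $\alpha\tau$ and $(1-\alpha)\tau$. This proves \eqref{eq: allk}.

For \eqref{eq: sharp}, let $\nu$ be the probability measure of Proposition \ref{prop: ratio}. Put $a:=\nu([0,1))$ and $b:=\int_{[0,1)}x^p\,d\nu$. Inequality \eqref{eq: maxmoment} reads $b+1-a\leq1-\tau$, so $a-b\geq\tau$. By \eqref{eq: moments} we have $\int_{[1,\infty)}x^p\,d\nu\leq1-b$. H\"older's inequality on $[0,1)$ and on $[1,\infty)$ now gives
\[
\la u\,v^{p-1}\ra=\int x\,d\nu\leq a^{1-1/p}b^{1/p}+(1-a)^{1-1/p}(1-b)^{1/p}.
\]
We conclude by the next lemma, with $\alpha=1/p$.
\end{proof}

The lemma is an inequality of Pinsker type, known in information theory (see Gilardoni \cite{Gi10}).

\begin{lemma}
For $a,b\in[0,1]$ and $0<\alpha<1$,
\[
a^{1-\alpha}b^\alpha+(1-a)^{1-\alpha}(1-b)^\alpha\leq1-2\alpha(1-\alpha)(a-b)^2.
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the probability measure on $[0,1]$ with density proportional to $t^{1-\alpha}(1-t)^\alpha$. Its $j$-th moment is $2(2-\alpha)(3-\alpha)\cdots(j+1-\alpha)/(j+2)!$. For $x,y>0$ we have
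\[
(1-\alpha)x+\alpha y-x^{1-\alpha}y^\alpha=\frac{\alpha(1-\alpha)}2\int_0^1\frac{(x-y)^2}{(1-t)x+ty}\,d\beta(t).
\]
Indeed, both sides are homogeneous and real analytic, and for $x=1$ they have the same Taylor series at $y=1$. By continuity we may assume that $a,b\in(0,1)$. Add the identities for $(a,b)$ and $(1-a,1-b)$, and use that $1/r+1/(1-r)\geq4$ for $r=(1-t)a+tb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: stability}]
Take $p=n$ and $m=u\vee v$. Since $u_K,v_K\leq m_K$, the triangle inequality gives
\[
d(u_K,v_K)\leq d(u_K,m_K)+d(m_K,v_K)=e(u)+e(v)-2e(m)=2\tau.
\]
The first estimate thus follows from \eqref{eq: sharp}. As $2^{-n}\sum_k\binom nkk(n-k)=n(n-1)/4$, inequality \eqref{eq: allk} gives
\[
e\Big(\frac{u+v}2\Big)=2^{-n}\sum_{k=0}^n\binom nk\la u^kv^{n-k}\ra\leq1-\frac{n-1}{4n}\,\tau^2,
\]
which implies the second.

For optimality, let $K=\{x,y\}$. For $0\leq s<1/2$ put
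\[
u_s:=(\tfrac12+s)^{1/n}\log|z-x|+(\tfrac12-s)^{1/n}\log|z-y|-C,
\]
with $C$ so large that $u_s\leq0$ on $\Omega$, and let $v=u_0$. Then $e(u_s)=1$ and
\[
\la u_s^kv^{n-k}\ra=\frac{(1+2s)^{k/n}+(1-2s)^{k/n}}2=1-\frac{2k(n-k)}{n^2}\,s^2+O(s^4).
\]
By monotonicity, $\MA(P((u_s)_K,v_K))$ has mass at least $\frac12+s$ at $x$ and at least $\frac12$ at $y$. Hence $d((u_s)_K,v_K)\geq2s$. Letting $s\to0$, we see that the exponent $2$ cannot be lowered, and that the two constants cannot exceed $\frac{n-1}{2n^2}$ and $\frac{n-1}{8n}$.
\end{proof}

\subsection{The cases of equality}

\begin{proof}[Proof of Theorem \ref{thm: equality}]
We take $p=n$ and begin with the second statement. Rescale so that all $e(u_i)=1$. The Green functions then have equal masses, so they are proportional exactly when they coincide. If $e(u_1,\dots,u_n)=1$, Corollary \ref{cor: holder} gives $e(u_j,u_i,\dots,u_i)=1$ for all $i,j$. By Theorem \ref{thm: stability} we get $d((u_j)_K,(u_i)_K)=0$, hence $(u_j)_K=(u_i)_K$.

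Conversely, suppose that all $(u_i)_K$ equal the same function $g$. Then $u_i\leq g$, so $e(u_1,\dots,u_n)\geq e(g)=1$ by monotonicity. The reverse inequality is Corollary \ref{cor: holder}.

For the first statement, Corollary \ref{cor: holder} gives term by term
\[
e(u+v)=\sum_{k=0}^n\binom nk\la u^kv^{n-k}\ra\leq\sum_{k=0}^n\binom nke(u)^{k/n}e(v)^{(n-k)/n}=\big(e(u)^{1/n}+e(v)^{1/n}\big)^n.
\]
If $e(u)=0$, the terms with $0<k<n$ vanish on both sides, so equality holds. In this case $u_K=0$, by Corollary \ref{cor: identity} with $b=0$. The case $e(v)=0$ is symmetric. If both masses are positive, equality holds exactly when it holds in every term with $0<k<n$. There is such a term because $n\geq2$, so by the second statement this means that $u_K$ and $v_K$ are proportional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: AF}]
Take $p=2$. If $Q(u,v)=1$, then $\tau=0$ in Theorem \ref{thm: general}, and $m=u\vee v$ is the required majorant. Conversely, if $u,v\leq m$ and $Q(m,m)=1$, then $Q(u,v)\geq1$ by monotonicity, while $Q(u,v)\leq1$ by \eqref{eq: AF}.
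\end{proof}

A Green function is not determined by its Monge--Amp\`ere measure. On the unit bidisc, for example, all the functions $\max(c\log|z_1|,c^{-1}\log|z_2|)$, $c>0$, have measure $\delta_0$. We end with an analog of Minkowski's uniqueness theorem, which shows that the mixed masses do determine it.

\begin{coro}
Let $u,v\in\Ec$. If $e(u,\dots,u,w)=e(v,\dots,v,w)$ for $w=u$ and for $w=v$, then $u_K=v_K$.
\end{coro}

\begin{proof}
By Corollary \ref{cor: holder}, $e(u)=e(v,\dots,v,u)\leq e(v)^{(n-1)/n}e(u)^{1/n}$, so $e(u)\leq e(v)$. By symmetry $e(u)=e(v)$. If this number is zero, then $u_K=v_K=0$. Otherwise the inequality above is an equality, and Theorem \ref{thm: equality} shows that $u_K$ and $v_K$ are proportional. Having the same mass, they coincide.
\end{proof}

\end{document}
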